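\documentclass[preprint, 12pt]{elsarticle}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\numberwithin{theorem}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}_\infty}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ppi}{\widetilde{\pi}}
\newcommand{\GL}{\mathrm{GL}_2(A)}
\DeclareMathOperator{\valu}{val}
\DeclareMathOperator{\Res}{Res}

\journal{arXiv.org}

\begin{document}

\begin{frontmatter}

\title{A residue proof of Petrov's theorem on $A$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Petrov's theorem that $\sum_{a \in A_+} a^{k-n} G_n(t_a)$ is a Drinfeld cusp form of weight $k$ whenever $k-2n$ is a positive multiple of $q-1$ and $n \leq p^{\valu_p(k-n)}$. The functional equation under $z \mapsto -1/z$ says that the residues of one explicit meromorphic function add up to zero. The proof uses no power sums, auxiliary lattice series, hyperderivatives of modular forms or vectorial modular forms. The same computation gives: (i)~the transformation law when the two inequalities are dropped; (ii)~the necessity of both inequalities.
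\end{abstract}

\end{frontmatter}

\section{Introduction}

Drinfeld modular forms, introduced by Goss \cite{Go}, have power series expansions at infinity, but the Hecke operators act on these in a complicated way. Some forms also have an \emph{$A$-expansion}, indexed by monic polynomials, from which the Hecke action can be read off. The difficulty with such a series is to prove that it is modular, because its shape does not display any symmetry under $z \mapsto -1/z$. In this note we obtain that symmetry from the residue theorem.

We first fix notation, following \cite{Gek} and \cite{Pet1}. Let $q$ be a power of a prime $p$, let $A = \Fq[T]$, and write $A_+$ for the monic polynomials in $A$. Let $K_\infty = \Fq((1/T))$, with $|T| = q$, and let $\CC$ be its completed algebraic closure. Put $\Omega = \CC \setminus K_\infty$ and $|x|_i = \inf_{\kappa \in K_\infty} |x - \kappa|$. A prime on a sum or product excludes the index $0$. With $\ppi$ a fundamental period of the Carlitz module, define
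\begin{equation} \label{defs}
 \frac{1}{t(x)} := \ppi x \sideset{}{'} \prod_{a \in A} \left( 1 - \frac{x}{a} \right), \qquad \qquad u_n(x) := \sum_{a \in A} \frac{1}{(x+a)^n} \quad (n \geq 1).
\end{equation}
The $n^\text{th}$ Goss polynomial $G_n$ of the lattice $\ppi A$ is monic of degree $n$ and satisfies (see \cite[(3.4)]{Gek})
\begin{equation} \label{goss}
 u_n(x) = \ppi^n G_n(t(x)), \qquad \qquad G_n(0) = 0.
\end{equation}
For $z \in \Omega$ we write $t = t(z)$ and $t_a = t(az)$. For large $M \in q^{\ZZ}$, the function $t$ identifies $\{ |z|_i \geq M \}/A$ with a punctured disc, whose center corresponds to $|z|_i \to \infty$ (see \cite[Sec.~5]{Gek}). The space $S_{k,m}(\GL)$ of cusp forms of weight $k$ and type $m \bmod (q-1)$ consists of the holomorphic functions $f$ on $\Omega$ that satisfy
\begin{equation} \label{modular}
 f(\gamma z) = (\det \gamma)^{-m} (cz+d)^k f(z), \qquad \gamma = \begin{pmatrix} a & b \\ c & d \end{pmatrix} \in \GL,
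\end{equation}
and that are given near infinity by a power series in $t$ without constant term.

The first $A$-expansions were those of Goss's Eisenstein series \cite{Go}. L\'{o}pez \cite{Lop} found $A$-expansions for the cusp forms $h$ and $\varDelta$, and Petrov placed these two in an infinite family.

\begin{theorem}[{Petrov \cite[Thm.~1.3]{Pet1}}] \label{mainthm}
Suppose that the positive integers $k, n$ satisfy
\[
 k \equiv 2n \bmod (q-1), \qquad k > 2n, \qquad n \leq p^{\valu_p(k-n)}.
\]
Then
\[
 f_{k,n} := \sum_{a \in A_+} a^{k-n} G_n(t_a)
\]
belongs to $S_{k,m}(\GL)$ for $m \equiv n \bmod (q-1)$.
\end{theorem}

The original proof \cite[Sec.~4]{Pet1} constructs an auxiliary series over four polynomial variables. Three lemmas on finite sums, which rest on the vanishing of power sums, then show that this series satisfies the functional equation and that it can be rearranged into a multiple of $f_{k,n}$. In \cite{Pet2} Petrov reduces the theorem to the case $n = 1$ by means of the hyperderivatives of Bosser and Pellarin \cite{BoPe}, while pointing out that his proof of that case is no easier than the general one. Another route, taken by Pellarin and Perkins \cite{PePe} for a subfamily and by Pellarin \cite[Thm.~C]{Pel} in general, obtains these series by specializing vectorial Eisenstein series with values in Tate algebras.

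Our proof, given in Section~\ref{the proof}, fixes $z \in \Omega$ and adds up the residues of
\begin{equation} \label{Phi}
 \Phi(x) := x^{k-n} \, u_1(x) \, u_n(zx).
\end{equation}
Up to a common constant, the poles on $A$ contribute $f_{k,n}(z)$ and the poles on $z^{-1}A$ contribute $-z^{-k} f_{k,n}(-1/z)$. The total is $0$ because $\Phi$ is small on large circles. Each hypothesis has a single role:
\begin{itemize}
\item $k \equiv 2n \bmod (q-1)$ takes care of the action of $\Fq^\ast$;
\item $k > 2n$ says that $\Phi$ has no pole at $0$;
\item $n \leq p^{\valu_p(k-n)}$ says that $x^{k-n}$ can be treated as a constant when taking the residue at a pole of order $n$.
\end{itemize}

The method is modeled on Siegel's proof \cite{Sie} of the transformation law of the Dedekind $\eta$-function, with $u_1$ and $u_n$ in place of his two cotangents. Over function fields, residues of similar products occur in the work of Bayad and Hamahata on Dedekind sums \cite{BaHa}. Transformation laws for Lambert series, which correspond to $n = 1$ and negative powers of $a$, were obtained by Hamahata \cite{Ham}; see also Hu and Kim \cite{HuKim}. We do not know of an earlier use of the method for Theorem~\ref{mainthm}. Besides the facts recalled above, we use only Weierstrass preparation and Cauchy's inequality in one variable (see \cite[Ch.~2]{FvdP}).

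\section{Properties of the Series $f_{k,n}$}

This section deals with the routine part of the theorem. Here $n \geq 1$ and $k$ are any integers with $k \equiv 2n \bmod (q-1)$. We need just one estimate, a weak form of \cite[(5.5)]{Gek}.

\begin{lemma} \label{decay}
For every $N \geq 1$ there is a constant $C = C(n, N)$ such that $|u_n(x)| \leq C |x|_i^{-N}$ whenever $|x|_i \geq 1$.
\end{lemma}

\begin{proof}
Both sides are $A$-periodic, so we may assume that $0$ is a point of $A$ nearest to $x$. Then $|x - a| \geq |x|$ for all $a \in A$, and hence also $|x - a| \geq |a|$. Thus every factor $1 - x/a$ in \eqref{defs} has absolute value at least $|x|/|a|$ and at least $1$. Use the first bound for $N-1$ fixed values of $a$ and the second for the rest. This gives $|t(x)| \leq C' |x|^{-N} \leq C' |x|_i^{-N}$ with $C'$ independent of $x$, and the lemma follows from \eqref{goss}.
\end{proof}

It is convenient to sum over all non-zero $a$, so we put
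\[
 L_{k,n}(z) := \sideset{}{'} \sum_{a \in A} a^{k-n} u_n(az).
\]

\begin{lemma} \label{routine}
The series $L_{k,n}$ converges to a holomorphic function on $\Omega$. It satisfies \eqref{modular} with $m = n$ for upper triangular $\gamma$, and its expansion at infinity is $-\ppi^n f_{k,n} \in t \, \CC[[t]]$.
\end{lemma}

\begin{proof}
Since $|az|_i = |a| |z|_i$, Lemma~\ref{decay} with $N > k-n$ shows that the series converges uniformly on $\{ |z|_i \geq \varepsilon \}$ for every $\varepsilon > 0$. Its sum is therefore holomorphic on $\Omega$.

For $\theta \in \Fq^\ast$ and $b \in A$ we have $u_n(\theta x + b) = \theta^{-n} u_n(x)$ and $\theta^{k-2n} = 1$. Hence, for $\alpha, \delta \in \Fq^\ast$,
\[
 L_{k,n} \left( \frac{\alpha z + b}{\delta} \right) = (\alpha/\delta)^{-n} L_{k,n}(z) = (\alpha \delta)^{-n} \delta^k L_{k,n}(z).
\]
For the same reason the $q-1$ terms indexed by $\Fq^\ast a$ are equal, so \eqref{goss} gives $L_{k,n} = -\ppi^n f_{k,n}$. Each term is $A$-periodic and tends to $0$ as $|z|_i \to \infty$, so on the disc at infinity it is a power series in $t$ without constant term. By uniform convergence these power series may be added coefficientwise.
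\end{proof}

\section{The Proof of Theorem \ref{mainthm}} \label{the proof}

The following standard fact replaces the estimate of a contour integral. As usual, $\Res_w F$ is the coefficient of $y^{-1}$ in the Laurent expansion of $F(w+y)$.

\begin{lemma} \label{residue}
Let $R \in q^{\QQ}$, and let $F$ be a quotient of entire functions on $\CC$ with no pole on the circle $|x| = R$. Then
\[
 \Big| \sum_{|w| < R} \Res_w F \Big| \leq R \sup_{|x| = R} |F(x)|.
\]
\end{lemma}

\begin{proof}
By Weierstrass preparation, on $|x| \leq R$ the function $F$ is a convergent power series plus a finite linear combination of functions $(x-w)^{-j}$ with $|w| < R$ and $j \geq 1$. Expand each $(x-w)^{-j} = x^{-j}(1 - w/x)^{-j}$ in powers of $1/x$. We get $F = \sum_{l \in \ZZ} c_l x^l$ on the circle, and $c_{-1}$ is the sum of the residues, since only $j = 1$ contributes to it. Now apply Cauchy's inequality $|c_l| R^l \leq \sup_{|x| = R} |F(x)|$ with $l = -1$.
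\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By the Euclidean algorithm, $\GL$ is generated by its upper triangular matrices and $\left( \begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix} \right)$. In view of Lemma~\ref{routine}, we only have to show that
\begin{equation} \label{inversion}
 L_{k,n}(z) - z^{-k} L_{k,n}(-1/z) = 0.
\end{equation}
Fix $z \in \Omega$, put $r = k-n$, and let $\Phi(x) = x^r u_1(x) u_n(zx)$ as in \eqref{Phi}. By \eqref{goss} this is a quotient of entire functions. Its poles lie in $A \cup z^{-1}A$, and $A \cap z^{-1}A = \{0\}$ because $z \notin K_\infty$.

At $x = 0$ the order of $\Phi$ is $r - 1 - n = k - 2n - 1 \geq 0$, so there is no pole.

At a non-zero $a \in A$ the factor $u_1$ has a simple pole with residue $1$, so
\[
 \Res_a \Phi = a^r u_n(az).
\]

At $w = b/z$, with $b \in A$ non-zero, write $x = w + y$. For small $y$ the three factors of $\Phi$ are
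\[
 x^r = w^r + O(y^n), \qquad u_1(x) = - \sum_{j \geq 0} u_{j+1}(-w) \, y^j, \qquad u_n(zx) = \frac{1}{(zy)^{n}} + O(1).
\]
The first formula holds because $(w+y)^r = (w^Q + y^Q)^{r/Q}$ for $Q = p^{\valu_p(r)} \geq n$. The second is the geometric series applied to $u_1(x) = -\sum_{a \in A} ((a-w) - y)^{-1}$. The third is immediate from \eqref{defs}. The coefficient of $y^{-1}$ in the product is
\[
 \Res_{b/z} \Phi = - z^{-n} w^r u_n(-w) = - z^{-k} \, b^r u_n(-b/z).
\]

The sum of the residues in $|x| < R$ is therefore
\[
 \sum_{0 < |a| < R} a^r u_n(az) \ - \ z^{-k} \sum_{0 < |b| < R|z|} b^r u_n(-b/z),
\]
which tends to the left side of \eqref{inversion} as $R \to \infty$. Let $R \to \infty$ through elements of $q^{\QQ}$ such that neither $R$ nor $R|z|$ lies in $q^{\ZZ} = |K_\infty^\ast|$. On the circle $|x| = R$ we then have $|x|_i = R$ and $|zx|_i = R|z|$. So $\Phi$ has no pole there, and Lemma~\ref{decay} gives $R \, |\Phi(x)| = O(R^{r+1-2N})$ uniformly on the circle, for every $N$. Taking $N$ large, we see from Lemma~\ref{residue} that the sum of the residues tends to $0$. This proves \eqref{inversion}.
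\end{proof}

\begin{rmk}
The same residues describe the pairs that Theorem~\ref{mainthm} leaves out. Assume only that $k \equiv 2n \bmod (q-1)$, and let $P(z) := \Res_0 \Phi$, a Laurent polynomial in $z$. Keeping the whole binomial expansion of $(w+y)^r$ in the proof above, we find
\begin{equation} \label{general}
 z^k \big( L_{k,n}(z) + P(z) \big) = \sum_{j = 0}^{n-1} \binom{r}{j} z^j L_{k-2j, n-j}(-1/z).
\end{equation}
For $k > 2n$ this can also be deduced from the case $n = 1$ by hyperdifferentiation, as in \cite[Sec.~3]{Pet2}. We note two consequences.

First, let $k = 2n$ with $n$ a power of $p$. Then $P(z) = z^{-n}$, and \eqref{general} becomes $L_{k,n}(-1/z) = z^k L_{k,n}(z) + z^n$. This is the known law for the $n^\text{th}$ power of the false Eisenstein series (see \cite[Sec.~8]{Gek} and \cite[Rem.~4.6]{Pet1}).

Second, both inequalities in Theorem~\ref{mainthm} are necessary. Suppose that \eqref{inversion} holds on $\Omega$, and fix $z \in \Omega$. By \eqref{general} and periodicity, the Laurent polynomial
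\[
 X^k P(X) - \sum_{j = 1}^{n-1} \binom{r}{j} L_{k-2j, n-j}(z) X^j
\]
vanishes at $X = -1/(z+a)$ for every $a \in A$, so it is zero. Hence each $\binom{r}{j} L_{k-2j,n-j}(z)$ with $0 < j < n$ is independent of $z$. But $L_{k-2j,n-j}$ is not constant: since $t_a$ has order $|a|$ in $t$, the lowest term of $f_{k-2j,n-j}$ is that of $G_{n-j}(t)$. It follows that $p \mid \binom{r}{j}$ for $0 < j < n$, and that $P = 0$. The coefficient of $z^{-n}$ in $P(z)$ is the coefficient of $x^{2n-k-1}$ in the expansion of $u_1(x)$ at $0$. It equals $1$ if $k = 2n$, and it equals $\sum_{a \in A_+} a^{k-2n}$, which has absolute value $1$, if $k < 2n$. Therefore $k > 2n$. Finally, $p \nmid \binom{r}{Q}$ for $Q = p^{\valu_p(r)}$, and so $n \leq Q$.
\end{rmk}

\end{document}
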